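# AUXILIARY FIELDS FOR GAUGE THEORIES BASED ON NONLINEAR ALGEBRAS IN $2d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a necessary and sufficient condition for the gauge algebra of a two-dimensional nonlinear gauge theory to be closed off shell by finitely many auxiliary fields of ghost number zero. When it holds, we construct an explicit action with a constant, nondegenerate auxiliary term, and the theory can be quantized by the ordinary BRST method. This covers all finite $W$ algebras and all algebras with two generators. The condition can also fail. We decide it, for transformations with entire coefficients, for every first-order dilaton gravity with polynomial potentials $U$ and $V$. In particular, the theory based on the quadratic Poincaré algebra can be closed in this way if and only if the square of the Lorentz generator is absent from the algebra.

## 1. Introduction

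Gauge transformations in gravity and supergravity often close only on the equations of motion. The Batalin–Vilkovisky (BV) method [1] deals with such theories, but the BRST symmetry left after gauge fixing is in general nilpotent only on shell. Auxiliary fields remove this defect when they exist. A good setting in which to ask whether they exist is the gauge theory of a nonlinear algebra in two dimensions, or Poisson sigma model [2], which includes $2d$ gravity.

Blagojević and Vukašinac [3] obtained an off-shell nilpotent BRST symmetry for these theories by keeping some antifields in the gauge-fixed action. Their extra variables have ghost number $-1$, so the classical gauge algebra remains open. Moreover, the quadratic form in these variables is bilinear in the ghosts. It is therefore nilpotent, and the variables are not determined by their own field equations.

Several partial results on classical closure have appeared since. Bojowald, Kotov and Strobl [4] closed the algebra by letting the parameters depend also on the point of the target space. For the usual parameters, Ikeda and Strobl [5] gave a sufficient condition: the existence of a torsion-free connection compatible with the bracket. The failure of compatibility is measured by the basic curvature [5,6]. Djeghloul and Tahiri [7] proposed a general recipe for auxiliary fields, under assumptions that include the invertibility of a gauge-dependent matrix. In rigid supersymmetry there are counting arguments against auxiliary fields [8], and a recent criterion for algebraic auxiliaries with constant couplings [9]. To our knowledge, neither an exact criterion nor a proof of nonexistence has been given for nonlinear gauge theories.

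In this paper we shall give both. Section 2 defines off-shell formulations and a finite-dimensional structure that we call a gauge multiplet. In sect. 3 we prove that one exists exactly when the other does, construct the quantum action, and give families of examples. In sect. 4 we derive an obstruction to the existence of gauge multiplets. In sect. 5 we apply these results to nonlinear extensions of the Poincaré algebra. The negative results allow any finite number of auxiliary fields, of any spin, with arbitrary derivative couplings. Section 6 discusses their scope.

## 2. Classical theory and off-shell closure

A nonlinear algebra with $n$ generators is a Poisson bracket $\{\phi_a,\phi_b\}=W_{ab}(\phi)$ on $\mathbb R^n$. We write
$$
\partial^a=\partial/\partial\phi_a,\qquad W^c_{ab}=\partial^cW_{ab},\qquad W^{cd}_{ab}=\partial^c\partial^dW_{ab},\qquad \rho_a=W_{ab}\partial^b .
$$
The Jacobi identity reads $[\rho_a,\rho_b]=W^c_{ab}\rho_c$. All functions of $\phi$ belong to a fixed class $\mathcal K$, which may be the polynomial, the entire, or the smooth functions. A *local function* is a polynomial in the remaining fields and in the derivatives of all fields, with coefficients in $\mathcal K$.

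In light-cone coordinates the Lagrangian is
$$
\mathcal L_0=A^a_+\partial_-\phi_a-A^a_-\partial_+\phi_a+W_{ab}A^a_+A^b_- .\tag{1}
$$
Its field equations are
$$
D_\pm\phi_a\equiv\partial_\pm\phi_a+W_{ab}A^b_\pm=0,\qquad R^a\equiv\partial_+A^a_--\partial_-A^a_++W^a_{bc}A^b_+A^c_-=0 .
$$
The gauge symmetry is described by the odd left derivation
$$
s_0\phi_a=-W_{ab}c^b,\qquad s_0c^a=-\tfrac12W^a_{bc}c^bc^c,\qquad s_0A^a_\pm=D_\pm c^a\equiv\partial_\pm c^a+W^a_{bc}A^b_\pm c^c .\tag{2}
$$
Its square vanishes on $\phi$ and $c$, while
$$
s_0^2A^a_\pm=-E^{ad}D_\pm\phi_d,\qquad E^{ad}\equiv\tfrac12W^{ad}_{bc}c^bc^c .
$$
The Lagrangian changes by a total derivative:
$$
s_0\mathcal L_0=\Omega\equiv\partial_+c^a\,\partial_-\phi_a-\partial_-c^a\,\partial_+\phi_a,\qquad s_0\Omega=0 .\tag{3}
$$
The last equality follows from $s_0\Omega=s_0^2\mathcal L_0$ and the symmetry of $E^{ad}$.

**Off-shell formulations.** Add finitely many commuting fields $\zeta$ of ghost number zero, and let $\mathcal L$ be a local Lagrangian in which they are auxiliary. After their on-shell values are subtracted, this means that their equations are equivalent to $\zeta=0$, and that $\mathcal L=\mathcal L_0$ at $\zeta=0$. Let $\approx$ denote equality modulo $D_\pm\phi$, $R$, $\zeta$ and their derivatives.

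An *off-shell formulation* is such a Lagrangian together with an odd derivation $s$ of the local functions, of ghost number one and commuting with $\partial_\pm$, such that $s\mathcal L$ is a total derivative and
$$
s^2=0,\qquad s\phi\approx s_0\phi,\quad sA\approx s_0A,\quad sc\approx s_0c,\quad s\zeta\approx0 .\tag{4}
$$
Thus every transformation law may be changed by arbitrary terms that vanish on shell. Lorentz covariance is not required.

**Gauge multiplets.** Consider the finite set of variables $\phi_a,c^a,\dot\phi_a,\dot c^a$, where the dot is one formal derivative. Let $s$ act on them by (2) and its derivative. Let $B$ be a column of $N$ further commuting variables, with
$$
sB=l_a\dot c^a+c^a\bigl(\Lambda_a^d\,\dot\phi_d-\Theta_aB\bigr).\tag{5}
$$
Here $l_a(\phi)$ and $\Lambda^d_a(\phi)$ are columns, and $\Theta_a(\phi)$ are matrices. We call $B$ a *gauge multiplet of rank $N$* if $s^2B=0$ and the columns $l_1,\dots,l_n$ can be completed to a matrix invertible over $\mathcal K$.

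With $\nabla_a=\rho_a+\Theta_a$, the coefficients of $ccB$, $c\dot c$ and $cc\dot\phi$ in $s^2B=0$ give
$$
[\nabla_a,\nabla_b]=W^c_{ab}\nabla_c,\tag{6a}
$$
$$
\nabla_al_b=W^c_{ab}l_c+W_{bd}\Lambda^d_a,\tag{6b}
$$
$$
\nabla_a\Lambda^d_b+W^d_{ae}\Lambda^e_b-(a\leftrightarrow b)=W^c_{ab}\Lambda^d_c+W^{cd}_{ab}l_c .\tag{6c}
$$
Equations of this kind are known in geometry. They define a Spencer operator on a Lie algebroid, with values in a representation [10]. Our extra requirement says that its symbol $l$ is split injective.

A redefinition $B\to g(\phi)B$ preserves the form (5), so we may take the $l_a$ to be the first $n$ basis vectors. Write $B=(A,z)$. Eliminating $\Theta_al_b$ by (6b), we obtain the normal form
$$
s\begin{pmatrix}A\\ z\end{pmatrix}=\begin{pmatrix}Dc\\ 0\end{pmatrix}+G\begin{pmatrix}D\phi\\ z\end{pmatrix},\qquad G=c^aG_a(\phi),\tag{7}
$$
where $D$ is built from the dot and $A$. The first $n$ columns of $G_a$ are the $\Lambda_a^d$, and the others are the last $N-n$ columns of $-\Theta_a$.

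## 3. BRST quantization with auxiliary fields

**Theorem 1.** *The theory (1) has an off-shell formulation over $\mathcal K$ if and only if the algebra has a gauge multiplet over $\mathcal K$. A multiplet of rank $N$ gives a Lorentz covariant formulation with $N-n$ auxiliary vector fields, defined by Eqs. (8) and (9) below.*

**Construction of the action.** Suppose that a multiplet (7) is given. We let it act on the plus components, and determine the minus components by invariance. Different transformation laws for the two chiralities are familiar from Dirac sigma models [11].

Let $z^i$ and $y_i$ be the plus and minus components of $N-n$ vector fields, and take
$$
\mathcal L=\mathcal L_0-y_iz^i .\tag{8}
$$
Introduce the columns
$$
B_+=\begin{pmatrix}A_+\\ z\end{pmatrix},\quad B_-=\begin{pmatrix}A_-\\ y\end{pmatrix},\quad F_+=\begin{pmatrix}D_+\phi\\ z\end{pmatrix},\quad F_-=\begin{pmatrix}D_-\phi\\ -y\end{pmatrix}.
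$$
We keep the transformations (2) of $\phi$ and $c$, and define
$$
sB_+=\begin{pmatrix}D_+c\\ 0\end{pmatrix}+GF_+,\qquad sB_-=\begin{pmatrix}D_-c\\ 0\end{pmatrix}+G^TF_- .\tag{9}
$$
The on-shell conditions in (4) clearly hold. Since $\partial\mathcal L/\partial B_+=F_-$ and $\partial\mathcal L/\partial B_-=-F_+$, we have
$$
s\mathcal L=\Omega+F_-^TGF_+-F_+^TG^TF_-=\Omega .
$$

The operator $s^2$ is an even derivation. It annihilates $\phi$ and $c$, and by assumption also $B_+$. Hence (3) gives the identity
$$
0=s\Omega=s^2\mathcal L=-F_+^T\,s^2B_- .
$$
By (9), $s^2B_-$ depends only on $\phi,c,\partial_-\phi,\partial_-c$ and $B_-$. The components of $F_+$ are independent of these variables, so $s^2B_-=0$. This proves sufficiency.

**Necessity.** Suppose now that any off-shell formulation is given. We shall linearize it around the configurations with constant $\phi$ and $c$.

Let $\mathcal I$ be the ideal of local functions generated by $A_\pm$, $\zeta$ and all derivatives of all fields, ghosts included. Every expression that vanishes on shell lies in $\mathcal I$. By (4), $s\mathcal I\subset\mathcal I$, and both $(s-s_0)\phi$ and $(s-s_0)c$ lie in $\mathcal I$.

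Let $\mathcal J$ be the ideal generated by $\mathcal I^2$, $\partial_\pm\mathcal I$, $\partial_-\phi$ and $\partial_-c$. The first two sets are preserved by $s$. Also $s\partial_-\phi\in\partial_-(s_0\phi)+\partial_-\mathcal I\subset\mathcal J$, and likewise for $\partial_-c$. Therefore $s$ acts on $\mathcal I/\mathcal J$, with square zero.

This quotient is a free module over the functions of $\phi$ and $c$, with basis
$$
\dot\phi=\partial_+\phi,\qquad \dot c=\partial_+c,\qquad B=(A_+,A_-,\zeta).
$$
On the coefficients $s$ acts as $s_0$, because $\mathcal I^2\subset\mathcal J$. On $\dot\phi$ and $\dot c$ it also acts as $s_0$, because $\partial_+\mathcal I\subset\mathcal J$. Ghost number now forces $sB$ to have the form (5).

Terms that vanish on shell reduce in the quotient to multiples of $D_\pm\phi$ and $\zeta$, and contain no $\dot c$. The coefficients $l_a$ therefore come only from $s_0A_+$, and are the first $n$ basis vectors. Hence $B$ is a gauge multiplet. ∎

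The proof of necessity holds unchanged when the coefficients are formal power series about a point.

**Quantum theory.** Introduce antighosts and multipliers with $s\bar c_a=b_a$ and $sb_a=0$. Choose a gauge fermion $\Psi$ independent of $y$ and $z$. The quantum action
$$
I_q=\int d^2x\,\mathcal L-s\Psi\tag{10}
$$
is invariant under the off-shell nilpotent transformations (9), and contains no antifields.

To compare it with the BV action, let $\Phi^A$ denote all fields and $\Pi_A$ their antifields. Invariance and nilpotency imply that $S=\int d^2x\,[\mathcal L-(s\Phi^A)\Pi_A]$ solves the master equation. With the antifields of $y$ and $z$ set to zero, these fields occur only in $-y_iz^i$ and in linear terms. Integrating them out gives a field-independent factor and replaces them by their stationary values. Such a replacement preserves the master equation [12]. The result begins with $\mathcal L_0$ and a complete set of gauge generators, so it is a proper BV action for (1). Thus (10) reduces to a gauge-fixed BV action by a nondegenerate Gaussian integral.

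**Examples.** Let $\mathfrak g$ be a Lie algebra, and let $l_a(\phi)$ be $\mathfrak g$-valued functions that can be completed to a basis over $\mathcal K$. Suppose that
$$
\rho_al_b-\rho_bl_a+[l_a,l_b]=W^c_{ab}l_c .\tag{11}
$$
Then $\eta=c^al_a$ obeys $s\eta=-\frac12[\eta,\eta]$, and $sB=\dot\eta+[B,\eta]$ is a gauge multiplet of rank $\dim\mathfrak g$. Here are three families of solutions.

*a) Constant frames.* The bracket of one-forms $\xi=\xi^ad\phi_a$ is
$$
[\xi,\xi']^c=W^c_{ab}\xi^a\xi'^b+\xi^a\rho_a\xi'^c-\xi'^a\rho_a\xi^c .\tag{12}
$$
Suppose that some basis of one-forms has constant structure coefficients. The components of $d\phi_a$ in this basis then solve (11), and no auxiliary fields are needed. The forms need not be closed, so the connection for which they are parallel may have torsion, which is not allowed in [5].

*b) Two generators.* Let $W_{12}=f(\phi)$ be arbitrary. Take $[t_0,t_i]=t_i$ for $i=1,2$, $[t_1,t_2]=0$, and
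$$
l_1=t_1+(\partial^2f)\,t_0,\qquad l_2=t_2-(\partial^1f)\,t_0 ,
$$
where $\partial^2=\partial/\partial\phi_2$. Both sides of (11) equal $(\partial^1f)t_1+(\partial^2f)t_2$. One auxiliary vector field therefore suffices.

*c) Dirac brackets.* Let $(\phi_a,\chi_\alpha)$ be affine coordinates on $\mathfrak g^*$. Assume that $\{\chi_\alpha,\chi_\beta\}$ is invertible over $\mathcal K$ on the surface $\chi=0$, and let $W$ be the Dirac bracket. Choose $k_a^\alpha(\phi)$ so that $\tilde\phi_a=\phi_a-k_a^\alpha\chi_\alpha$ is first class, and put $l_a=d\tilde\phi_a|_{\chi=0}\in\mathfrak g$. Together with the $d\chi_\alpha$, these form a basis.

The function $\{\tilde\phi_a,\tilde\phi_b\}-W_{ab}(\tilde\phi)$ is first class and vanishes on the surface, so its differential vanishes there. By the Lie–Poisson identity $d\{f,h\}=[df,dh]+\{f,dh\}-\{h,df\}$, this is Eq. (11).

Every finite $W$ algebra is obtained in this way. Its constraint matrix is invertible at every complex point of the Slodowy slice [13], so the inverse is polynomial. Hence *every finite $W$ algebra has a polynomial off-shell formulation with $\dim\mathfrak g-n$ auxiliary vector fields.*

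Auxiliary fields cannot in general be avoided. Without them, the multiplet found in the proof of necessity has $\Theta_a=0$ at any point where $W_{ab}=W^c_{ab}=0$, because $A$ enters $sA$ only through $Dc$ and $D\phi$. Equation (6c) then requires $W^{cd}_{ab}=0$ at that point. Thus $W_{12}=\phi_1\phi_2$ cannot be closed without auxiliary fields, while by (b) it is closed by one auxiliary vector.

**Comparison with the antifield method.** If nonzero ghost number is allowed, the degeneracy of the auxiliary term in [3] can be removed for every algebra. Take anticommuting fields $v^a$ and $u_a$ of ghost numbers $+1$ and $-1$, put $\mathcal L=\mathcal L_0-u_av^a$, and define
$$
\begin{aligned}
sA^a_+&=D_+c^a+v^a,&\qquad sv^a&=E^{ad}D_+\phi_d-W^a_{bc}v^bc^c,\\
sA^a_-&=D_-c^a+E^{ad}u_d,&\qquad su_b&=D_-\phi_b+W^a_{bc}u_ac^c .
\end{aligned}\tag{13}
$$
Here $sv=-s(D_+c)$, so $s^2$ vanishes on $A_+$ and hence on $v$. Substitution gives $s\mathcal L=\Omega$, and the argument following (9) gives $s^2A_-=s^2u=0$.

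This is a light-cone version of the Hamiltonian BRST construction [14], with $u$ and $v$ as ghost momenta, and we claim no novelty for the mechanism. The next two sections show that for some algebras no finite set of fields of ghost number zero can replace them.

## 4. An obstruction to closure

We work on $\mathbb R^n$ for smooth coefficients and on $\mathbb C^n$ for entire ones. Assume the following data.

- A Casimir function $C$, with a connected level set $L=\{C=t_0\}$ on which $dC\ne0$ and the $\rho_a$ span $\ker dC$.
- A function $J$ whose Hamiltonian flow has period $2\pi$.
- Curves $p_j(t)$, each defined near $t_0$, such that $C(p_j(t))=t$ and $dJ=g_j(t)\,dC$ at $p_j(t)$.

Given a gauge multiplet, define the matrix $K=(\partial^aC)\,\Theta_a$.

**Lemma.** *The conjugacy class of $K$ is constant on $L$. Moreover, at $t=t_0$:*

*(i) $\kappa\,(g_j-g_k)\in i\mathbb Z$ for every eigenvalue $\kappa$ of $K$ and all $j,k$;*

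*(ii) there are numbers $\lambda,\mu$, independent of $j$, such that $g_j'=\lambda g_j+\mu$.*

*Proof.* On functions of $(\phi,\dot\phi,B)$ write $s=c^a\Gamma_a+\dot c^a\bar\Gamma_a$. For a function $f(\phi)$ define the vector fields
$$
\Gamma_f=(\partial^af)\,\Gamma_a+(\partial^a\partial^bf)\,\dot\phi_b\,\bar\Gamma_a,\qquad \bar\Gamma_f=(\partial^af)\,\bar\Gamma_a .
$$
They satisfy
$$
[\Gamma_f,\Gamma_h]=\Gamma_{\{f,h\}},\qquad[\Gamma_f,\bar\Gamma_h]=\bar\Gamma_{\{f,h\}},\qquad[\bar\Gamma_f,\bar\Gamma_h]=0 .\tag{14}
$$
For linear $f$ and $h$ this is $s^2=0$, and the general case follows by the Leibniz rule. All these fields are affine in $B$. Their flows exist as long as their projections to $(\phi,\dot\phi)$ do, and they map the $B$-fibres affinely to one another.

Let $\mathcal U$ be the flow of $\Gamma_J$ at time $2\pi$. It fixes $(\phi,\dot\phi)$. By (14), the flow of $\Gamma_J$ transforms $\Gamma_f$ and $\bar\Gamma_f$ by moving $f$ along the Hamiltonian flow of $J$. Hence $\mathcal U$ preserves every $\Gamma_f$ and $\bar\Gamma_f$.

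The fields $\Gamma_C$ and $\bar\Gamma_C$ commute with all the others and are tangent to the fibres. On a given fibre over $L$,
$$
\Gamma_CB=\nu-KB,\qquad \bar\Gamma_CB=l\equiv(\partial^aC)\,l_a\neq0,
$$
with $\nu$ independent of $B$. Since they commute with each other, $Kl=0$.

The manifold $\{C=t_0,\ \dot C=1\}$ is connected, and the projections of $\Gamma_a$ and $\bar\Gamma_a$ span its tangent spaces. Their flows therefore relate any two fibres over it by an affine isomorphism that intertwines $\mathcal U$, $\Gamma_C$ and $\bar\Gamma_C$. This proves the first assertion.

On the fibre over $(\phi,\dot\phi)=(p_j,p_j')$, the relation $dJ=g_j\,dC$ and its $t$-derivative give $\Gamma_J=g_j\Gamma_C+g_j'\bar\Gamma_C$. Consequently,
$$
\mathcal U=\exp 2\pi\bigl(g_j\Gamma_C+g_j'\bar\Gamma_C\bigr)
$$
on that fibre, and hence on all fibres over the manifold. Comparing two indices, we see that the flow of
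$$
Z_{jk}=(g_j-g_k)\Gamma_C+(g_j'-g_k')\bar\Gamma_C
$$
is the identity at time $2\pi$. Its linear part gives $\exp[-2\pi(g_j-g_k)K]=1$, which implies (i).

If all $g_j$ are equal, $Z_{jk}$ is a translation along $l$, so all $g_j'$ are equal and (ii) holds. Otherwise the last equation makes $K$ diagonalizable. There is then a row vector $r$ with $rK=0$ and $rl=1$. Along the flow of $Z_{jk}$, the quantity $rB$ changes at the constant rate $(g_j-g_k)\,r\nu+g_j'-g_k'$. This rate must vanish, which gives (ii) with $\lambda=-r\nu$. ∎

The differences $g_j-g_k$ measure the transverse variation of symplectic areas of spheres. The same variations control the integrability of Poisson brackets [15], and that theory suggested both the lemma and the next example.

**A cubic algebra.** Take
$$
W_{ab}=(1+C)\,\varepsilon_{abc}\phi_c,\qquad C=\phi_1^2+\phi_2^2+\phi_3^2 .\tag{15}
$$
The function $J=\phi_3/(1+C)$ generates rotations. On the curves $p_\pm=(0,0,\pm\sqrt t)$ we find
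$$
g_\pm=\pm\frac{1-t}{2\sqrt t\,(1+t)^2}.
$$
At $t=1$ we have $g_+=g_-=0$ but $g'_\pm=\mp\frac18$, which contradicts (ii). By Theorem 1, *the theory based on (15) has no off-shell formulation, even with smooth coefficients.*

## 5. Gauge theories based on nonlinearly extended Poincaré algebras

First-order dilaton gravity is the gauge theory of the algebra
$$
\{\varphi,X\}=X,\qquad\{\varphi,Y\}=-Y,\qquad\{X,Y\}=V(\varphi)+U(\varphi)XY .\tag{16}
$$
Here $\varphi$ corresponds to the Lorentz generator $M$, and $X,Y$ to the null translations. We take $U$ and $V$ to be real polynomials. The quadratic algebra studied in [3],
$$
[P_a,P_b]=\varepsilon_{ab}(\alpha M^2+\beta P^2+\gamma),
$$
has $V\propto\alpha\varphi^2+\gamma$ and $U\propto\beta$.

Define $Q$ and $w$ by $Q'=U$, $w'=e^QV$ and $Q(0)=w(0)=0$. Then
$$
C=e^QXY+w(\varphi)
$$
is a Casimir function, and $W_{ab}=e^{-Q}\varepsilon_{abc}\,\partial^cC$.

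**Theorem 2.** *The theory based on (16) has an off-shell formulation with entire coefficients if and only if one of the following holds:*

*(A) $U=0$ and $\deg V\le1$;*

*(B) $U$ and $V$ are constant;*

*(C) $V=0$.*

*In these cases no auxiliary fields are needed. If $V\not\equiv0$ has a multiple real zero $\varphi_0$, there is no off-shell formulation even with smooth coefficients, or with formal power series about $(\varphi_0,0,0)$.*

**Models that close.** In each case we exhibit a constant frame. In case (A) it is $d\varphi,dX,dY$. In case (C) it is $d\varphi,d(e^QX),dY$, because $\{e^QX,Y\}=e^QV=0$. In case (B) take
$$
\theta_0=d\varphi,\qquad\theta_+=dX+UX\,d\varphi,\qquad\theta_-=dY+UY\,d\varphi .
$$
Equation (12) gives $[\theta_0,\theta_\pm]=\pm\theta_\pm$ and $[\theta_+,\theta_-]=2UV\theta_0$. In this case the transformations (9) differ from (2) only in three components:
$$
\begin{aligned}
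sA_+^\varphi&=D_+c^\varphi-U\,(c^XD_+X+c^YD_+Y),\\
sA_-^X&=D_-c^X-U\,c^XD_-\varphi,\qquad sA_-^Y=D_-c^Y-U\,c^YD_-\varphi .
\end{aligned}\tag{17}
$$

**Conditions on the potentials.** Suppose that $V\not\equiv0$ and that an entire gauge multiplet exists. The function $w$ has finitely many critical values. For any other value $t$, the complex surface $C=t$ is smooth and $W$ has rank two on it. The surface is connected, since its dense part $X\ne0$ is $\mathbb C\times\mathbb C^*$.

We apply the lemma with $J=i\varphi$ and $p_j=(\varphi_j,0,0)$, where the $\varphi_j$ are the roots of $w=t$. Then
$$
g_j=\frac{i}{w'(\varphi_j)},\qquad g_j'=-\frac{i\,w''(\varphi_j)}{w'(\varphi_j)^3}.\tag{18}
$$

If $V$ is not constant, it has a complex zero $\varphi_0$. At $p_0=(\varphi_0,0,0)$ we have $W=0$, and (6b) gives
$$
\Theta_\varphi\,l_X=l_X\neq0 .\tag{19}
$$
On the axis $X=Y=0$ we have $K=w'\Theta_\varphi$. So $K$ has a nonzero eigenvalue at all axis points near $p_0$, other than $p_0$ itself.

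The characteristic polynomial of $K$ on a regular surface $C=t$ can be computed at the point $(0,1,t)$, so its coefficients are entire in $t$. It follows that $K$ has a nonzero eigenvalue $\kappa$ for all $t$ outside a discrete set. For these $t$, part (i) of the lemma gives
$$
\frac1{w'(\varphi_j)}-\frac1{w'(\varphi_k)}\in\frac1\kappa\,\mathbb Z .\tag{20}
$$
In particular, the numbers $1/w'(\varphi_j)$ are collinear, and any convergent sequence of them is eventually constant.

We also need the behaviour of large roots when $U\not\equiv0$. A neighbourhood of infinity is covered by finitely many regions in which $q=-Q(\varphi)$ is a coordinate, with $|q|$ large and $0\le\pm\arg q\le\pi$. In each of them $dw=-h\,e^{-q}dq$, where $h=V/U$ is a convergent Puiseux series at $q=\infty$. Integrate along the ray from $q$ in the direction $e^{\pm i\pi/4}$. On this ray the modulus of the variable stays above $|q|/\sqrt2$, and one integration by parts gives
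$$
w=a+\frac{w'}{U}\bigl(1+O(1/q)\bigr),
$$
where the constant $a$ depends on the region. If $w=t$ has infinitely many roots, infinitely many lie in one region. Along them,
$$
\frac{w'(\varphi_j)}{U(\varphi_j)}\longrightarrow t-a\neq0 .\tag{21}
$$
The limit is nonzero because $t-a=(w'/U)(1+o(1))$ at these roots, and $w'$ does not vanish there.

**Models that do not close.** The potentials outside (A)–(C) fall into four classes. In the second and third, $w$ is transcendental, so by Picard's theorem we can choose $t$ such that (20) holds and there are infinitely many roots.

*1) $U=0$ and $\deg V\ge2$.* Here $w$ is a polynomial of degree $m\ge3$. As $t\to\infty$ we have $mt/w'(\varphi_j)=\varphi_j(1+o(1))$, and the rescaled roots approach the vertices of a regular $m$-gon. These are not collinear, contrary to (20).

*2) $U$ is a nonzero constant and $\deg V\ge1$.* Here $w=a+p(\varphi)e^{U\varphi}$ with $\deg p=\deg V$. For $t\neq a$,
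$$
w'(\varphi_j)=(t-a)\left(U+\frac{p'(\varphi_j)}{p(\varphi_j)}\right).
$$
This sequence tends to the nonzero limit $(t-a)U$, and equals it only finitely often. This contradicts (20).

*3) $\deg U\ge1$ and $\deg V\ge1$.* By (21), the numbers $1/w'(\varphi_j)$ tend to zero through nonzero values. This again contradicts (20).

*4) $\deg U\ge1$ and $V$ is a nonzero constant.* Now every value of $w$ is regular. Let $\varphi_*$ be a zero of $U$, and take $t=w(\varphi_*)$.

The equation $w=t$ has infinitely many roots. Otherwise Hadamard's theorem would give $w-t=p\,e^k$ with polynomials $p$ and $k$. The identity $(p'+pk')e^k=Ve^Q$ would then force $k'=U$ and make $p'+pU$ constant, which is impossible.

Since $w''=Uw'$, part (ii) of the lemma reads
$$
-\,iU/w'^2=i\lambda/w'+\mu
$$
at every root. The limit along the sequence (21) gives $\mu=0$. Thus $U/w'$ has the same value at all roots. But it vanishes at $\varphi_*$ and tends to $1/(t-a)$ along the sequence, a contradiction.

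This proves the classification.

**A local obstruction.** It remains to prove the last assertion of Theorem 2. Let $V$ vanish at $\varphi_0$ to order $m-1\ge2$. Suppose that a gauge multiplet exists in formal power series about $p_0=(\varphi_0,0,0)$. A smooth multiplet would give one by Taylor expansion.

Since $W(p_0)=0$, the operators $\nabla_a$ act on the finite-dimensional spaces of jets of each order. Hence $\mathcal T=\exp(2\pi i\nabla_\varphi)$ is well defined. Under commutation with $\nabla_\varphi$, the operators $\nabla_a$ and the multiplications by $\varphi,X,Y$ all have integer weights, so $\mathcal T$ commutes with them. Therefore $\mathcal T$ is a matrix of formal series that commutes with every $\nabla_a$. By (6a), the same is true of $K=(\partial^aC)\nabla_a$. For any polynomial $P$, the series
$$
F=\operatorname{tr}\bigl[K^2P(\mathcal T)\bigr]
$$
is thus a Casimir.

Every formal Casimir is a series in $C-C(p_0)$. Indeed, $\{\varphi,F\}=0$ makes $F$ a series in $\varphi-\varphi_0$ and $XY$. After $XY$ is replaced by $C$, the equation $\{F,X\}=0$ becomes $\partial F/\partial\varphi=0$. On the axis, $F$ is therefore a series in $w-w(\varphi_0)$, and its order of vanishing, if finite, is a multiple of $m$.

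On the axis we also have $K=w'\Theta_\varphi$ and $\mathcal T=\exp(2\pi i\Theta_\varphi)$. Choose $P$ with $P(1)=1$ and with zeros at the other eigenvalues of $\mathcal T(p_0)$. Then
$$
F=w'^2\Bigl(\sum\sigma^2+O(\varphi-\varphi_0)\Bigr),
$$
where $\sigma$ runs over the integer eigenvalues of $\Theta_\varphi(p_0)$, with multiplicity. By (19) the sum is at least one, so $F$ vanishes to order exactly $2m-2$. This is not a multiple of $m$ when $m\ge3$. ∎

**The quadratic Poincaré algebra.** For the model of Ref. [3], the results are as follows, for every value of $\beta$.

| Parameters | Off-shell formulation |
|---|---|
| $\alpha=0$ | Exists, is polynomial, and needs no auxiliary fields; see (17) |
| $\alpha\ne0$ | None with polynomial or entire coefficients |
| $\alpha\ne0,\ \gamma=0$ | None with smooth coefficients or formal series about $\phi=0$ |

For $\beta=0$ and $\alpha\neq0$, the obstruction disappears if $\gamma$ is promoted to a fourth, central generator. Up to rescalings, the algebra then becomes the finite $W$ algebra of the nonprincipal embedding $sl_2\subset sl_3$ [16]. By example (c), it has a polynomial off-shell formulation with four auxiliary vector fields.

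## 6. Concluding remarks

We have reduced the auxiliary field problem for $2d$ nonlinear gauge theories to the finite-dimensional equations (6). Whenever some finite set of auxiliary fields exists, there is one with the Lagrangian (8), and the ordinary BRST method applies. For the quadratic Poincaré algebra with $\alpha\ne0$ there is no such set with polynomial couplings. A finite polynomial extension of that model with an off-shell nilpotent symmetry must therefore go beyond ordinary auxiliary fields, as do Ref. [3] and Eq. (13). The same examples show that no general recipe, including that of [7], can always produce finitely many regular local auxiliary fields of ghost number zero.

The negative results concern formulations with the original number of gauge parameters that are regular at $A=0$. They do not exclude formulations that use the inverse diad, such as the usual local Poincaré transformations. For $\alpha\gamma\ne0$ our proof uses the whole complex field space, and we have not decided the case of smooth coefficients that are not entire. Finally, the construction (9) uses a background light-cone structure, and the statements about functional integrals are formal, as in [3]: regularization and anomalies have not been considered.
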